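\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[A subquadratic Diophantine bound for $\SO(3)$]{A subquadratic Diophantine bound for $\SO(3)$}
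\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for almost every pair $A,B\in\SO(3)$ there is a constant $C$
such that every non-trivial word $w\in F_2$ satisfies
\[
  \|w(A,B)-I\|\ge\exp\!\left(-C|w|^{7/4}\right).
\]
Gamburd, Jakobson and Sarnak conjectured this with exponent $1$, and the best
exponent known has been $2$, due to Kaloshin and Rodnianski. The main step is
a sharp lower bound for integer polynomials on small cubes around a generic
point. It also gives subquadratic bounds in every compact semisimple Lie
group, and for gaps in the length spectrum of almost every hyperbolic surface.
\end{abstract}

\maketitle

\section{Introduction}

How close to the identity can a non-trivial word $w\in F_2$ of length $|w|$
bring a pair of rotations? A word that achieves precision $\varepsilon$ for
all pairs at once is called an $\varepsilon$-almost law. Thom \cite{Thom}
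showed that such words exist for every $\varepsilon>0$. After work of Elkasapy
\cite{Elkasapy}, Yehuda \cite{Yehuda} reached the precision
$\exp(-c|w|^{0.879\ldots})$ in $\SO(3)$; see also \cite{Keren}.

If the word may depend on the pair, the pigeonhole principle gives precision
$\exp(-c|w|)$. Gamburd, Jakobson and Sarnak \cite{GJS} conjectured that for
almost every pair nothing better is possible, that is,
\begin{equation}\label{eq:gjs}
  \|w(A,B)-I\|\ge\exp(-C|w|)\qquad\text{for all }w\ne1.
\end{equation}
They proved \eqref{eq:gjs} for free pairs with algebraic entries, and Bourgain
and Gamburd \cite{BG} showed that it implies a spectral gap. For almost every
pair, Kaloshin and Rodnianski \cite{KR} proved the lower bound
$\exp(-C|w|^2)$ in 2001, and to our knowledge their exponent has not been
lowered since. Analogues for nilpotent and affine groups are studied in
\cite{ABRS,Varju}. Almost laws illustrate the difficulty: word maps can vanish
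to very high order, so they satisfy no uniform transversality condition. We
show that near a generic pair the order of vanishing is limited by arithmetic.

\subsection{Main result}

Throughout, $\|\cdot\|$ on matrices is the operator norm, and ``almost every''
refers to Haar or Lebesgue measure. As in \cite{KR}, we allow an arbitrary
target in place of the identity.

\begin{theorem}\label{thm:main}
Fix $Z\in\SO(3)$. For almost every $(A,B)\in\SO(3)^2$ there is $C>0$ such that
\[
  \|w(A,B)-Z\|\ge\exp\!\left(-C|w|^{7/4}\right)
\]
for every non-trivial $w\in F_2$.

Moreover, for almost every $(A,B)$ there is $c>0$ with the following property.
If $r\ge1$ and a non-trivial word $w$ is an $\varepsilon$-almost law on the
ball of radius $e^{-r}$ around $(A,B)$, then
\[
  |w|\ge c\,r^{-3/4}\log(1/\varepsilon).
\]
\end{theorem}

We deduce this from a statement about polynomials. Let $L(P)$ be the sum of
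the absolute values of the coefficients of $P$, and define the \emph{size} of
$P$ by
\[
  t(P)=\max\{1,\deg P,\log L(P)\}.
\]

\begin{theorem}\label{thm:poly}
Let $P_1,P_2,\ldots\in\Z[X_1,\dots,X_D]$ be non-constant, let
$\tau_1,\tau_2,\ldots\in\R$, and put $r_k=1+\log k$. For almost every
$x\in\R^D$ there is $C>0$ such that, for all $k$,
\[
  |P_k(x)-\tau_k|\ge
  \exp\!\left(-C\bigl(t(P_k)\,r_k^{D/(D+1)}+r_k\bigr)\right).
\]
\end{theorem}

The standard argument, by Remez's inequality and the Borel--Cantelli lemma
\cite{DJ}, gives the exponent $1$ in place of $D/(D+1)$. For words in $\SO(3)$
we have $D=3$, and both $t(P_k)$ and $r_k$ are $O(|w|)$.

One special case is known. If we list all non-constant integer polynomials by
size, then $r_k\ll t(P_k)^{D+1}$, and Theorem~\ref{thm:poly} says that almost
every point of $\R^D$ has transcendence type $D+1$. This is a theorem of
Mikhailov \cite{Mikhailov}, preceded in $\mathbb C^D$ by Amoroso
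\cite{Amoroso}. Our proof does not use their results.

Theorem~\ref{thm:main} falls short of the conjecture \eqref{eq:gjs}, and it
does not determine the optimal exponent for almost laws on all of $\SO(3)^2$.
Theorem~\ref{thm:poly}, on the other hand, is sharp (see the end of
Section~\ref{sec:global}). To go below $7/4$ one must therefore use more about
trace polynomials than their sizes and their number.

\subsection{Outline of the proof}

The central estimate is local. For almost every $x\in\R^D$, every non-zero
integer polynomial $P$ of size $n$ satisfies
\begin{equation}\label{eq:outline}
  \sup_{\|y-x\|_\infty\le e^{-r}}|P(y)|\ge\exp\!\left(-Cn\,r^{D/(D+1)}\right).
\end{equation}
Consequently $P$ behaves on this cube like a polynomial of degree
$O(1+n/r^{1/(D+1)})$, rather than $n$. Applying Remez's inequality with this
smaller degree gives Theorem~\ref{thm:poly}.

To prove \eqref{eq:outline}, we first find integer polynomials that are small
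at $x$, but not too small, at every scale. The pigeonhole principle supplies
small ones, and differentiation corrects any overshoot. Squares of their
products are small together with their gradients. Adding these scale by scale,
we approximate any real number by the value at $x$ of an integer polynomial
whose gradient at $x$ is bounded. From such polynomials we build the map
described next.

\subsection{Geometric viewpoint}

We magnify the small cube by a rational map $\Psi$ with integer coefficients,
so that its image covers $[-2,2]^D$. A linear map would need coefficients of
order $e^r$. But there are about $\exp(d^{D+1})$ integer polynomials of size
$d$, so one can hope to locate $x$ to within $e^{-r}$ using size
$d\approx r^{1/(D+1)}$. The resulting map has $O(d^D)$ sheets, and we arrange
that over $[-2,2]^D$ they all stay in a bounded region.

The product of the values of $P$ over the sheets is a non-zero integer
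polynomial on the target, so its absolute value is at least $1$ somewhere on
$[-2,2]^D$. Each sheet contributes at most $e^{O(n)}$. Hence the sheet through
the small cube contributes at least $e^{-O(nd^D)}$, which is
\eqref{eq:outline}.

This last step is a form of Liouville's inequality. Replacing rational
approximations by algebraic ones of large degree is an established idea in
transcendence theory \cite{RW,Philippon,Massold}, and the construction of
monic polynomials with a root near a given point goes back to Davenport and
Schmidt \cite{DS}. The scale-by-scale correction is modelled on the
Solovay--Kitaev algorithm \cite{Kuperberg}.

\section{Trace coordinates}\label{sec:trace}

For $p,q\in\SU(2)$ put
\[
  \Phi(p,q)=(\tr p,\tr q,\tr pq)\in\R^3.
\]
The following facts are classical; see \cite{Horowitz} for trace polynomials.

\begin{lemma}\label{lem:trace}
The map $\Phi$ is a submersion at every non-commuting pair. For every
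non-trivial $w\in F_2$ there is a non-constant $P_w\in\Z[X_1,X_2,X_3]$ with
$t(P_w)\ll|w|$ such that
\[
  \tr w(A,B)=P_w(\Phi(p,q))
\]
whenever $A,B\in\SO(3)$ are the rotations covered by $p,q$.
\end{lemma}

\begin{proof}
Let $p,q$ have eigenvalues $e^{\pm i\alpha},e^{\pm i\beta}$, and let $\gamma$
be the angle between their axes. Then
\[
  \Phi(p,q)=(2\cos\alpha,\ 2\cos\beta,\
  2\cos\alpha\cos\beta-2\sin\alpha\sin\beta\cos\gamma).
\]
For a non-commuting pair we have $\alpha,\beta,\gamma\in(0,\pi)$, and the
Jacobian in these three variables is non-zero.

Write $\Phi(p,q)=(x_1,x_2,x_3)$. The Cayley--Hamilton identity and its
polarization give
\[
  p^{-1}=x_1-p,\qquad q^{-1}=x_2-q,\qquad
  pq+qp=x_2p+x_1q+x_3-x_1x_2.
\]
Thus left multiplication by each of $p^{\pm1},q^{\pm1}$ acts on $1,p,q,pq$
through a fixed $4\times4$ matrix over $\Z[x_1,x_2,x_3]$. It follows that
$\tr w(p,q)=f_w(x_1,x_2,x_3)$ for an integer polynomial $f_w$ of size
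$O(|w|)$. We take $P_w=f_w^2-1$. This polynomial equals $3$ at the trivial
pair, and is less than $3$ at any pair of rotations that freely generates a
free group. So it is not constant.
\end{proof}

\section{Polynomial inequalities}\label{sec:inequalities}

Fix $D\ge1$, write $\Z[X]=\Z[X_1,\dots,X_D]$, and put
\[
  \sigma=\frac1{D+1},\qquad \theta=\frac{D}{D+1}=1-\sigma.
\]
Let $\cB(x,\rho)$ be the closed cube with center $x$ and side $2\rho$, and let
$\|P\|_{\cB}=\sup_{\cB}|P|$. Gradients are measured in the $\ell^1$-norm. The
size, which makes sense for real polynomials, satisfies
\[
  t(PQ)\le t(P)+t(Q),\qquad
  t(P_1+\dots+P_j)\le\max_i t(P_i)+\log j.
\]

Write $P^{[\beta]}=\partial^\beta P/\beta!$. If $P$ has integer coefficients,
so does $P^{[\beta]}$, and $L(P^{[\beta]})\le2^{\deg P}L(P)$. If
$x\in[0,1]^D$ and $t(P)\le n$, the binomial theorem gives
\[
  \sum_\beta|P^{[\beta]}(x)|\le2^nL(P)\le e^{2n}.
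\]
In particular $\|\nabla P(x)\|\le e^{2n}$. Also, for $0<\rho\le1$,
$y\in\cB(x,\rho)$ and any integer $m\ge0$,
\begin{equation}\label{eq:taylor}
  \Bigl|P(y)-\sum_{|\beta|\le m}P^{[\beta]}(x)(y-x)^\beta\Bigr|
  \le e^{2n}\rho^{m+1}.
\end{equation}

We use two published inequalities. The first is Markov's inequality, applied
on lines parallel to the axes. The second is the multivariate Remez inequality
of Brudnyi and Ganzburg \cite{BrG}.

\begin{lemma}\label{lem:classical}
Let $P\ne0$ be a real polynomial of degree at most $m$, where $m\ge1$, and let
$\cB=\cB(x,\rho)$. Then
\begin{equation}\label{eq:markov}
  \|\partial_iP\|_{\cB}\le m^2\rho^{-1}\|P\|_{\cB}
\end{equation}
for every $i$, and for $0<\varepsilon<1$,
\begin{equation}\label{eq:remez}
  \vol\{y\in\cB:|P(y)|\le\varepsilon\|P\|_{\cB}\}
  \le4D\,\varepsilon^{1/m}\vol(\cB).
\end{equation}
\end{lemma}

\section{The seed polynomials}\label{sec:seed}

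The next lemma holds for every cube. Its point is the two-sided bound.

\begin{lemma}\label{lem:seed}
There is $C_1=C_1(D)\ge1$ such that the following holds for all integers $s$
that are large in terms of $D$. For every $z\in[0,1]^D$ there is $Q\in\Z[X]$
with
\[
  t(Q)\le C_1s^\sigma,\qquad
  2^{-4s}\le\|Q\|_{\cB(z,4^{-s})}\le2^{-s}.
\]
\end{lemma}

\begin{proof}
Put $\cB=\cB(z,4^{-s})$ and
\[
  d=\lceil(3\,D!\,s)^\sigma\rceil,\qquad \Lambda=2^d(d+1)^D.
\]
The number of polynomials of degree at most $d$ with coefficients in
$\{0,1,\dots,2^d\}$ exceeds $2^{d^{D+1}/D!}\ge2^{3s}$. Their values at $z$ lie
in $[0,\Lambda]$. Subtracting two of them, we obtain a non-zero $P\in\Z[X]$
with
\[
  \deg P\le d,\qquad L(P)\le\Lambda,\qquad |P(z)|\le\Lambda2^{-3s}.
\]
Since $t(P)=O(s^\sigma)$ and $\sigma<1$, inequality \eqref{eq:taylor} with
$m=0$ gives
\[
  \|P\|_{\cB}\le\Lambda2^{-3s}+e^{2t(P)}4^{-s}\le2^{-s}
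\]
for large $s$.

Some $P^{[\beta]}$ is a non-zero integer constant. We may therefore choose
$\beta$, with $|\beta|$ minimal, such that $\|P^{[\beta]}\|_{\cB}>2^{-s}$.
Then $\beta\ne0$. Choose $i$ with $\beta_i\ge1$, and put $Q=P^{[\beta-e_i]}$.
By minimality, $\|Q\|_{\cB}\le2^{-s}$. Since $\partial_iQ=\beta_iP^{[\beta]}$,
inequality \eqref{eq:markov} gives
\[
  \|Q\|_{\cB}\ge d^{-2}4^{-s}2^{-s}\ge2^{-4s}
\]
for large $s$. Finally $\deg Q\le d$ and $L(Q)\le2^d\Lambda$, so
$t(Q)=O(s^\sigma)$.
\end{proof}

\begin{definition}
A point $x\in(0,1)^D$ is \emph{regular} if for every sufficiently large
integer $s$ there is $Q_s\in\Z[X]$ with
\[
  t(Q_s)\le C_1s^\sigma,\qquad 2^{-5s}\le|Q_s(x)|\le2^{-s}.
\]
\end{definition}

\begin{lemma}\label{lem:regular}
Almost every point of $(0,1)^D$ is regular.
\end{lemma}

\begin{proof}
Tile $[0,1]^D$ by cubes of side $2\cdot4^{-s}$, and take a polynomial $Q$ from
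Lemma~\ref{lem:seed} for each cube. By \eqref{eq:remez}, the part of that cube
on which $|Q|<2^{-5s}$ has relative volume at most $4D\,2^{-s^\theta/C_1}$.
These bounds are summable over $s$, so the Borel--Cantelli lemma applies.
\end{proof}

\section{The recursion}\label{sec:recursion}

In this section $x$ is a fixed regular point, and constants may depend on $x$.
We first turn the seeds into polynomials whose values at $x$ are prescribed up
to a bounded factor, and whose gradients at $x$ are summable.

\begin{lemma}\label{lem:ladder}
There are $K\ge1$ and polynomials $U_1,U_2,\ldots\in\Z[X]$ such that
\[
  t(U_s)\le Ks^\sigma,\qquad
  4^{-s}\le U_s(x)\le K4^{-s},\qquad
  \sum_{s\ge1}\|\nabla U_s(x)\|\le K.
\]
\end{lemma}

\begin{proof}
Choose $s_0\ge2$ such that $Q_j$ exists for all $j\ge s_0$, and fix $s\ge1$.
For a polynomial $V$ with $V(x)\ne0$, put
\[
  \Delta(V)=s+\log_2|V(x)|.
\]
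Start with $V=1$, so that $\Delta=s$. As long as $\Delta\ge5s_0$, multiply $V$
by $Q_j$, where $j=\lfloor\Delta/5\rfloor$. This is allowed since $j\ge s_0$.
As $j\ge\Delta/10$, the new value of $\Delta$ lies in
\[
  [\Delta-5j,\ \Delta-j]\subset[0,\ 0.9\,\Delta].
\]
The process ends with a polynomial $V_s$ such that $0\le\Delta(V_s)<5s_0$.
Thus
\[
  2^{-s}\le|V_s(x)|\le2^{5s_0-s},\qquad
  t(V_s)\le1+C_1\sum_{i\ge0}(0.9^is)^\sigma=O(s^\sigma).
\]
Put $U_s=V_s^2$. The first two assertions follow. For the third, note that
\[
  \|\nabla U_s(x)\|=2|V_s(x)|\,\|\nabla V_s(x)\|
  \le2^{5s_0+1-s}e^{O(s^\sigma)},
\]
which is summable.
\end{proof}

\begin{lemma}\label{lem:flat}
There is $K'\ge1$ such that for every integer $s\ge1$ and every $\xi\in[0,1)$
there is $R\in\Z[X]$ with
\[
  0\le\xi-R(x)<U_s(x),\qquad
  t(R)\le K's^\sigma,\qquad
  \|\nabla R(x)\|\le K'.
\]
\end{lemma}

\begin{proof}
Put $U_0=1$ and $\xi_0=\xi$, and define recursively
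\[
  c_j=\left\lfloor\frac{\xi_{j-1}}{U_j(x)}\right\rfloor,\qquad
  \xi_j=\xi_{j-1}-c_jU_j(x).
\]
Then $0\le\xi_j<U_j(x)$ for all $j$, and hence
$0\le c_j\le U_{j-1}(x)/U_j(x)\le4K$. The polynomial $R=\sum_{j=1}^sc_jU_j$
satisfies
\[
  \xi-R(x)=\xi_s,\qquad
  t(R)\le Ks^\sigma+\log(4Ks),\qquad
  \|\nabla R(x)\|\le4K^2.\qedhere
\]
\end{proof}

We can now construct the magnifying map $\Psi=(H_1/U,\dots,H_D/U)$.

\begin{proposition}\label{prop:magnify}
For every sufficiently large integer $s$ there are a positive integer
$d=O(s^\sigma)$ and polynomials $H_1,\dots,H_D,U\in\Z[X]$ with the following
properties.
\begin{enumerate}
\item[(i)] For each $i$, the polynomials $H_i-X_i^{2d}$ and $U$ have degree at
most $d$, and
\[
  L(H_i-X_i^{2d})+2L(U)\le e^d.
\]
\item[(ii)] For every $T\in[-2,2]^D$ there is $y\in\cB(x,K4^{-s})$ such that
$U(y)\ne0$ and $H_i(y)=T_iU(y)$ for all $i$.
\end{enumerate}
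\end{proposition}

\begin{proof}
Fix an integer $M\ge K'+5$, independent of $s$. Put $U=U_s$ and $u=U(x)$. Let
$d=\lceil K''s^\sigma\rceil$, where the constant $K''$ is so large that
\[
  2M+e^{K's^\sigma}+2e^{Ks^\sigma}\le e^d\qquad\text{for all }s\ge1.
\]
Write
\[
  x_i^{2d}+Mx_i=m_i+\xi_i,\qquad m_i\in\{0,\dots,M\},\quad\xi_i\in[0,1).
\]
Let $R_i$ be the polynomial that Lemma~\ref{lem:flat} provides for $s$ and
$\xi_i$, and set
\[
  H_i=X_i^{2d}+MX_i-m_i-R_i.
\]
Then (i) holds by the choice of $d$, and $0\le H_i(x)<u$.

Fix $T\in[-2,2]^D$ and put $E_i=H_i-T_iU$. Then $|E_i(x)|\le3u$ and
$t(E_i)\le2d$. As $s\to\infty$, we have $\|\nabla U(x)\|\to0$ by
Lemma~\ref{lem:ladder}, and $2dx_i^{2d-1}\to0$ because $0<x_i<1$. So for large
$s$, uniformly in $T$,
\[
  \|\nabla(E_i-MX_i)(x)\|
  \le2dx_i^{2d-1}+K'+2\|\nabla U(x)\|\le K'+1.
\]
Also $e^{4d}u\to0$, since $u\le K4^{-s}$ and $d=O(s^\sigma)$. Thus for large
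$s$ and $y\in\cB(x,u)$, inequality \eqref{eq:taylor} with $m=1$ gives
\[
  |E_i(y)-M(y_i-x_i)|\le3u+(K'+1)u+e^{4d}u^2\le Mu.
\]
This says that the continuous map
\[
  y\longmapsto y-M^{-1}\bigl(E_1(y),\dots,E_D(y)\bigr)
\]
sends $\cB(x,u)$ into itself. By Brouwer's theorem it has a fixed point $y$,
at which all the $E_i$ vanish. Finally, for large $s$,
\[
  |U(y)-u|\le\|\nabla U(x)\|\,u+e^{2d}u^2<u,
\]
so $U(y)\ne0$.
\end{proof}

\section{The local estimate}\label{sec:local}

\begin{theorem}\label{thm:local}
For almost every $x\in\R^D$ there is $C>0$ such that, for every non-zero
$P\in\Z[X]$ and every $r\ge1$,
\begin{equation}\label{eq:local}
  \|P\|_{\cB(x,e^{-r})}\ge\exp\!\left(-C\,t(P)\,r^\theta\right).
\end{equation}
\end{theorem}

\begin{proof}
Translation by a fixed integer vector changes sizes by at most a constant
factor. By Lemma~\ref{lem:regular} we may therefore assume that $x$ is
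regular. Given $r$, choose $s=O(r)$ large enough for
Proposition~\ref{prop:magnify} and such that $K4^{-s}\le e^{-r}$. Let
$d,H_i,U$ be as in that proposition, and put
\[
  n=t(P),\qquad J=(2d)^D=O(r^\theta).
\]
We will find $y\in\cB(x,e^{-r})$ with $|P(y)|\ge e^{-3nJ}$. To avoid any
discussion of degenerate fibers, we work with a characteristic polynomial in
place of the product over the sheets of $\Psi$.

\smallskip
\emph{Step 1: the multiplication matrix.}
Regard $T=(T_1,\dots,T_D)$ as indeterminates, and write
\[
  H_i-T_iU=X_i^{2d}+G_i,\qquad G_i\in\Z[T][X],\qquad\deg_XG_i\le d.
\]
Call a monomial $X^\beta$ \emph{reduced} if $\beta_i<2d$ for all $i$. There
are $J$ reduced monomials. Replacing a factor $X_i^{2d}$ of a monomial by
$-G_i$ lowers its degree in $X$. Applying such replacements repeatedly to
$PX^\beta$, for each reduced $X^\beta$, we obtain a $J\times J$ matrix
$\cA(T)$ over $\Z[T]$ with
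\begin{equation}\label{eq:matrix}
  P\,X^\beta\equiv\sum_{X^\gamma\text{ reduced}}\cA_{\beta\gamma}(T)X^\gamma
  \pmod{H_1-T_1U,\dots,H_D-T_DU}.
\end{equation}

\smallskip
\emph{Step 2: its eigenvalues.}
For a real polynomial $Q=\sum q_\beta X^\beta$, put
$\|Q\|_*=\sum|q_\beta|e^{|\beta|}$. Specialize $T$ to a point of $[-2,2]^D$.
By Proposition~\ref{prop:magnify}(i),
\[
  \|G_i\|_*\le e^dL(G_i)\le e^{2d}=\|X_i^{2d}\|_*.
\]
So none of the replacements in Step~1 increases $\|\cdot\|_*$. Since
$\|P\|_*\le e^{2n}$, we get
\[
  \sum_\gamma|\cA_{\beta\gamma}(T)|\,e^{|\gamma|-|\beta|}\le e^{2n}
  \qquad\text{for every }\beta.
\]
Thus $\cA(T)$ is conjugate to a matrix with absolute row sums at most
$e^{2n}$, and its eigenvalues have modulus at most $e^{2n}$. Write
\[
  \det(YI-\cA(T))=\sum_{k=0}^Jc_k(T)Y^k,\qquad c_k\in\Z[T],\quad c_J=1.
\]
It follows that
\begin{equation}\label{eq:coefficients}
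  \sum_{k=0}^J|c_k(T)|\le(1+e^{2n})^J\le e^{3nJ}
  \qquad\text{for }T\in[-2,2]^D.
\end{equation}

\smallskip
\emph{Step 3: integrality.}
Let $y\in\R^D$ be any point with $U(y)\ne0$. By \eqref{eq:matrix}, the vector
$(y^\beta)_\beta$, which is non-zero since $y^0=1$, is an eigenvector of
$\cA(\Psi(y))$ with eigenvalue $P(y)$. Hence $\sum_kc_k(\Psi)P^k=0$ in the
integral domain $\Z[X][1/U]$. Let $j$ be the least index for which $c_j$ is
not the zero polynomial. Since $P\ne0$, we may cancel $P^j$, and obtain
\begin{equation}\label{eq:relation}
  c_j(\Psi)=-P\sum_{k>j}c_k(\Psi)P^{k-j-1}.
\end{equation}

The Laurent polynomial $c_j(z_1+z_1^{-1},\dots,z_D+z_D^{-1})$ is non-zero and
has integer coefficients. By Parseval's identity its modulus is at least $1$
somewhere on the unit torus. So there is $T\in[-2,2]^D$ with $|c_j(T)|\ge1$.
Proposition~\ref{prop:magnify}(ii) gives $y\in\cB(x,e^{-r})$ with $U(y)\ne0$
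and $\Psi(y)=T$. If $|P(y)|\ge1$, we are done. Otherwise
\eqref{eq:relation} and \eqref{eq:coefficients} give
\[
  1\le|c_j(T)|\le|P(y)|\,e^{3nJ},
\]
as required.
\end{proof}

\section{From local estimates to generic points}\label{sec:global}

For an integer $\kappa\ge1$, let $\Omega_\kappa$ be the set of $x\in[0,1]^D$
for which \eqref{eq:local} holds with $C=\kappa$, for all non-zero $P\in\Z[X]$
and all $r\ge1$. These sets are closed. By Theorem~\ref{thm:local}, their
union has full measure in $[0,1]^D$. On each of them, integer polynomials
satisfy a stronger sublevel estimate than \eqref{eq:remez}.

\begin{lemma}[Sublevel estimate]\label{lem:sublevel}
Let $P\in\Z[X]$ be non-constant, let $\tau\in\R$ and $r\ge1$, and put
\[
  N=4\kappa\,t(P)\,r^\theta+r.
\]
Then
\[
  \vol\{y\in\Omega_\kappa:|P(y)-\tau|\le e^{-4N}\}\le4^{D+1}D\,e^{-2r/5}.
\]
\end{lemma}

\begin{proof}
Put $n=t(P)$ and $\rho=e^{-r}$. Fix $z\in\Omega_\kappa$, and let
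$\cB=\cB(z,\rho)$. Some derivative $\partial_iP$ is non-zero, and its size is
at most $2n$. By \eqref{eq:markov} and the definition of $\Omega_\kappa$,
\[
  \|P-\tau\|_{\cB}\ge n^{-2}e^{-r}\exp(-2\kappa nr^\theta)\ge e^{-N}.
\]

Let $m=\lfloor5N/r\rfloor\ge5$, and let $\widetilde P$ be the Taylor
polynomial of degree $m$ of $P-\tau$ at $z$. Since $N\ge2n$, inequality
\eqref{eq:taylor} gives
\[
  \|P-\tau-\widetilde P\|_{\cB}\le e^{2n-5N}\le e^{-4N}.
\]
As $N\ge5$, it follows that $\|\widetilde P\|_{\cB}\ge e^{-N}/2$. At a point
$y\in\cB$ with $|P(y)-\tau|\le e^{-4N}$ we therefore have
\[
  |\widetilde P(y)|\le2e^{-4N}\le e^{-2N}\|\widetilde P\|_{\cB}.
\]
By \eqref{eq:remez}, such points have relative volume in $\cB$ at most
\[
  4D\,e^{-2N/m}\le4D\,e^{-2r/5}.
\]

Now take a maximal subset of $\Omega_\kappa$ whose points are more than $\rho$
apart in the maximum norm. It has at most $(1+1/\rho)^D$ points. The cubes
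$\cB(z,\rho)$ centered at these points cover $\Omega_\kappa$ and have total
volume at most $4^D$. Summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
After an integer translation, it suffices to treat $x\in[0,1]^D$, and hence
$x\in\Omega_\kappa$ for a fixed $\kappa$. Apply Lemma~\ref{lem:sublevel} to
$P_k$ and $\tau_k$ with $r=5r_k$. The exceptional set has volume $O(k^{-2})$.
By the Borel--Cantelli lemma, almost every $x\in\Omega_\kappa$ satisfies
\[
  |P_k(x)-\tau_k|>
  \exp\!\left(-16\kappa\,t(P_k)(5r_k)^\theta-20r_k\right)
\]
for all but finitely many $k$. For almost every $x$ none of the numbers
$P_k(x)-\tau_k$ is zero. So the remaining indices are covered by enlarging the
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the non-trivial words in order of non-decreasing length. The index $k$ of
a word $w$ is at most $2\cdot3^{|w|}$, so $r_k\le3|w|$. Apply
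Theorem~\ref{thm:poly} with $D=3$ to the polynomials $P_w$ of
Lemma~\ref{lem:trace}, with every target equal to $\tr Z$. For almost every
$x\in\R^3$ we obtain
\[
  |P_w(x)-\tr Z|\ge\exp\!\left(-C|w|^{7/4}\right)\qquad\text{for all }w\ne1.
\]
The map $\Phi$ is a submersion outside a null set, so preimages of null sets
under $\Phi$ are null. The first assertion now follows from
\[
  3\,\|w(A,B)-Z\|\ge|\tr w(A,B)-\tr Z|=|P_w(\Phi(p,q))-\tr Z|.
\]

For the second assertion, take a non-commuting pair $(p,q)$ such that
$x=\Phi(p,q)$ satisfies the conclusion of Theorem~\ref{thm:local}. Almost
every pair is of this kind. Since $\Phi$ is a submersion at $(p,q)$, there is
$r_0\ge0$ such that, for all $r\ge1$, every point of $\cB(x,e^{-r-r_0})$ comes
from a pair of rotations within distance $e^{-r}$ of $(A,B)$. If $w$ is an
$\varepsilon$-almost law on that ball, then $|P_w-3|\le3\varepsilon$ on this
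cube. Applying Theorem~\ref{thm:local} to $P_w-3$ gives
$\log(1/\varepsilon)\ll|w|\,r^{3/4}$.
\end{proof}

Both polynomial estimates are sharp. Let $x\in[0,1]^D$ be arbitrary, and let
$Q$ be given by Lemma~\ref{lem:seed} with $z=x$. Then
\[
  t(Q^j)\le C_1js^\sigma,\qquad \|Q^j\|_{\cB(x,4^{-s})}\le2^{-js}
\]
for all $j\ge1$, which matches \eqref{eq:local} up to the constant. Next,
consider all powers $Q^{\lfloor n^\theta\rfloor}$ of non-constant integer
polynomials with $t(Q)\le n^\sigma$. There are $e^{O(n)}$ of them, each of
size at most $n$. For large $n$, Lemma~\ref{lem:seed} shows that at every
point of $[0,1]^D$ one of them has absolute value at most
$\exp(-cn^{1+\theta})$. For $D=3$ this is the exponent $7/4$.

\section{Application to compact groups and length spectra}

We first transfer Theorem~\ref{thm:poly} to varieties.

\begin{lemma}\label{lem:variety}
Let $V\subset\mathbb A^m$ be a variety of dimension $D\ge1$, defined and
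irreducible over $\Q$. Let $P_1,P_2,\ldots\in\Z[Y_1,\dots,Y_m]$ be
polynomials, none of which vanishes identically on $V$. For almost every
$y\in V(\R)$, with respect to $D$-dimensional Hausdorff measure, there is
$C>0$ such that, for all $k$,
\[
  |P_k(y)|\ge\exp\!\left(-C\bigl(t(P_k)\,r_k^\theta+r_k\bigr)\right).
\]
\end{lemma}

\begin{proof}
Choose $D$ of the coordinates that form a transcendence basis of $\Q(V)$. Call
them $X_1,\dots,X_D$, and let $\pi:V(\R)\to\R^D$ be the corresponding
projection. Outside a proper subvariety, which is a null set, $\pi$ is a local
diffeomorphism. So preimages of null sets under $\pi$ are null.

Fix a basis of $\Q(V)$ over $\Q(X)$, with $h$ elements. Choose a non-zero
$q\in\Z[X]$ such that multiplication by each $qY_i$ has a matrix with entries
in $\Z[X]$. Let $P=P_k$, $n=\lceil t(P)\rceil$ and $f=q^nP$. The matrix of
multiplication by $f$ has entries in $\Z[X]$ of size $O(n)$. Hence the
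coefficients $g_0,\dots,g_h\in\Z[X]$ of its characteristic polynomial have
size $O(n)$. We have $g_0\ne0$, because $f$ is a non-zero element of the field
$\Q(V)$. By the Cayley--Hamilton theorem, $\sum_jg_jf^j=0$ on $V$. Therefore,
for $y\in V(\R)$,
\[
  |g_0(\pi y)|\le|f(y)|\sum_{j\ge1}|g_j(\pi y)|\,|f(y)|^{j-1}
  \le|P(y)|\,e^{O_y(n)}.
\]
If $g_0$ is constant, then $|g_0|\ge1$. We apply Theorem~\ref{thm:poly}, with
zero targets, to the remaining polynomials $g_0$.
\end{proof}

\begin{corollary}[Compact groups]\label{cor:groups}
Let $G$ be a non-trivial compact connected semisimple Lie group with a
bi-invariant Riemannian metric $d_G$, and let $m\ge2$. For almost every
$(g_1,\dots,g_m)\in G^m$ there is $C>0$ such that, for all non-trivial
$w\in F_m$,
\[
  d_G\bigl(w(g_1,\dots,g_m),1\bigr)\ge\exp\!\left(-C|w|^{\,2-\eta}\right),
  \qquad \eta=\frac1{m\dim G+1}.
\]
\end{corollary}

\begin{proof}
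The Lie algebra of $G$ has a basis with rational structure constants. In this
basis, $\Ad(G)$ is an open subgroup of $\mathbf G(\R)$ for a connected
algebraic group $\mathbf G\subset\SL_{\dim G}$ defined over $\Q$. Take
$V=\mathbf G^m$. Since $\Ad(G)$ contains a free group of rank $m$, for each
$w\ne1$ some entry of $w-I$ does not vanish identically on $V$. Writing
inverses as adjugates, this entry is an integer polynomial of size $O(|w|)$.
Order the words by length and apply Lemma~\ref{lem:variety} with $D=m\dim G$.
The conclusion lifts to $G$, because $\Ad$ is a Lipschitz finite covering.
\end{proof}

Dolgopyat and Jakobson \cite[Section~5]{DJ} adapted the method of \cite{KR} to
show that, on almost every closed hyperbolic surface, distinct lengths
$\ell<\ell'$ of closed geodesics differ by at least $\exp(-C\ell'^{\,2})$.
This exponent can also be lowered.

\begin{corollary}[Length spectra]\label{cor:lengths}
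Let $g\ge2$. For almost every surface in the Teichm\"uller space of genus $g$
there is $C>0$ such that any two distinct lengths $\ell<\ell'$ of closed
geodesics satisfy
\[
  \ell'-\ell\ge\exp\!\left(-C\,\ell'^{\;2-1/(6g-2)}\right).
\]
\end{corollary}

\begin{proof}
Let $\Gamma$ be the surface group. The lifts to $\SL_2(\R)$ of holonomy
representations form an open subset $\mathcal F$ of the real points of the
$\Q$-variety $\operatorname{Hom}(\Gamma,\SL_2)$. The variety is smooth of
dimension $6g-3$ along $\mathcal F$, and $\mathcal F$ maps onto Teichm\"uller
space by a submersion.

Let $V$ be an irreducible component meeting $\mathcal F$. Apply
Lemma~\ref{lem:variety} to those polynomials $(\tr u)^2-(\tr v)^2$ that do not
vanish identically on $V$, where $u,v$ are words in the generators of
$\Gamma$, ordered by $|u|+|v|$. For almost every representation in
$\mathcal F$, each non-zero value of such a polynomial has absolute value at
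least
\[
  \exp\!\left(-C(|u|+|v|)^{2-1/(6g-2)}\right).
\]
On a fixed surface, closed geodesics of lengths $\ell<\ell'$ are represented
by words $v,u$ of length $O(\ell')$. For these words,
\[
  0<(\tr u)^2-(\tr v)^2=2\cosh\ell'-2\cosh\ell\le e^{\ell'}(\ell'-\ell).
\]
Since the lengths of closed geodesics are bounded away from zero, the factor
$e^{\ell'}$ is absorbed by enlarging $C$.
\end{proof}

\end{document}
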